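# A short proof that every abstract polytope is a coset geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubard and Mochán proved that every abstract polytope is a coset geometry of its automorphism group. They also characterized, by relations and intersection conditions, the groups that act on polytopes with a given symmetry type graph. Their proof rests on the polytopality theorem of Garza-Vargas and Hubard. We prove both results directly from the definition of a polytope. The first needs no polytopality criterion. The second follows from one lemma, proved by a three-line calculation with the modular law.

## 1. Known results and what is new

Coset descriptions are classical for regular polytopes [MS, §2E], and were later found for chiral polytopes [SW] and two-orbit polyhedra [Hu]. Hartley [Ha] described every polytope as a quotient of a regular one. Coset geometries with several subgroups of each type, as needed for intransitive actions, are studied in [GV].

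The general theorem is due to Hubard and Mochán [HM, Main Theorem and Theorems 4.1, 4.2, 4.4]. Their proof has three layers.

1. Graph covering theory presents a flag graph as the derived graph of a voltage assignment on a fundamental groupoid.
2. The theorem of Garza-Vargas and Hubard [GH, Theorem 5.3] decides which coloured graphs are flag graphs of polytopes. Its proof, in §§3–5 of [GH], passes through faithfulness, a component intersection property, rearrangements of paths, and two path intersection properties.
3. A path-lifting argument identifies the resulting poset with a poset of cosets.

I know of no simpler proof of the full result in the literature. Cunningham and Hubard [CH] derive recursive polytopality criteria from [GH]. Hubard and Schulte [HS] treat two-orbit polytopes. Piedade and Tranchida [PT] use the general correspondence between residually connected chamber systems and geometries [BC, §3.4]. Their test for residual connectedness involves products of cells for all triples of sets of types, and it would still have to be deduced from the interval conditions of [HM].

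**What is new is the proof.** Layers 1 and 3 reduce to a choice of orbit representatives and one formula, (4). Layer 2 is replaced by the lemma of §3.3. That lemma computes the intersection of a chain of faces straight from the interval conditions, and all the polytope axioms are read off from it. No result from the literature is used, and neither the polytope nor its number of flag orbits need be finite.

Several ingredients are standard. Viewing faces as orbits on flags goes back to Tits' chamber systems (see [BC, Ha, GH]). Reading voltages off a transversal is the method of Gross and Tucker [GT]. The commutation argument for non-emptiness in the lemma appears in [MS, §2E] and [GH, §3]. The modular law is Dedekind's.

## 2. Definitions and statement

Fix $n\ge1$ and put $N=\{0,\dots,n-1\}$. Let

$$W=\langle r_0,\dots,r_{n-1}\mid r_i^2=1,\quad r_ir_j=r_jr_i\ \text{ for } |i-j|>1\rangle .$$

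For $I\subseteq N$ let $W_I=\langle r_k:k\in I\rangle$. For $i,j\in\{-1,\dots,n\}$, the subscripts $\bar i$, $<i$, $>i$ and $(i,j)$ denote the sets of $k\in N$ with $k\ne i$, $k<i$, $k>i$ and $i<k<j$ respectively. The groups $W_{<i}$ and $W_{>i}$ commute elementwise, so

$$W_{\bar i}=W_{<i}W_{>i}=W_{>i}W_{<i}.$$

We regard a left $W$-set as a coloured graph, with an edge of colour $i$ between $x$ and $r_ix$ (a semi-edge if $r_ix=x$). A *premaniplex* is a non-empty transitive $W$-set.

### Polytopes

An *$n$-polytope* is a poset $\mathcal P$ of *faces*, with a least face, a greatest face and a strictly increasing rank function onto $\{-1,\dots,n\}$, that satisfies three axioms.

- Each *flag* (maximal chain) $\Phi$ has a face $\Phi_i$ of every rank $i$.
- *Diamond condition.* For each flag $\Phi$ and each $i\in N$, exactly one flag differs from $\Phi$ in rank $i$ alone. This *$i$-adjacent* flag is denoted $r_i\Phi$.
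- *Strong flag connectivity.* Any two flags $\Phi,\Psi$ are joined by a sequence of successively adjacent flags, all containing $\Phi\cap\Psi$.

If $|i-j|>1$, making the changes $r_i$ and $r_j$ to $\Phi$ simultaneously gives a flag, which is both $r_ir_j\Phi$ and $r_jr_i\Phi$. So the flags form a $W$-set, the *flag graph*. It satisfies

$$W_I\Phi=\{\Psi:\ \Psi_k=\Phi_k\text{ for all }k\in N\setminus I\}.\tag{1}$$

Here $\subseteq$ is clear and $\supseteq$ is strong flag connectivity. In particular, $W$ is transitive on flags.

Automorphisms act on the right and commute with each $r_i$. Hence an automorphism that fixes one flag fixes all flags and is the identity. For $\Gamma\le\operatorname{Aut}\mathcal P$, the $\Gamma$-orbits of flags form a premaniplex, the *symmetry type graph* of $\mathcal P$ with respect to $\Gamma$.

### Voltages

Let $X$ be a premaniplex and $\Gamma$ a group. A *voltage assignment* $\xi$ is a family of elements $\xi_i(x)\in\Gamma$, for $i\in N$ and $x\in X$, satisfying the relations

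$$\xi_i(r_ix)\,\xi_i(x)=1,\qquad \xi_i(r_jx)\,\xi_j(x)=\xi_j(r_ix)\,\xi_i(x)\quad\text{for }|i-j|>1.$$

These relations say exactly that

$$r_i(x,g)=(r_ix,\ \xi_i(x)g)$$

defines an action of $W$ on $X\times\Gamma$. This $W$-set is the *derived graph* $X^\xi$. The group $\Gamma$ acts freely on it by $(x,g)h=(x,gh)$. This action commutes with $W$ and has quotient $X$.

A walk $x_0,\dots,x_m$ in $X$ with colours $i_1,\dots,i_m$ has *voltage* $\xi_{i_m}(x_{m-1})\cdots\xi_{i_1}(x_0)$. Let $\Gamma_I^{xy}$ be the set of voltages of walks from $x$ to $y$ with colours in $I$. By definition,

$$(y,h)\in W_I\,(x,g)\iff h\in\Gamma_I^{xy}\,g.\tag{2}$$

Concatenating and reversing walks shows that $\Gamma_I^{xx}$ is a subgroup, and that $\Gamma_I^{xy}=\alpha\,\Gamma_I^{xx}$ for any $\alpha\in\Gamma_I^{xy}$.

### The coset geometry

The following is the construction of [HM, Definition 4.3], with the two improper ranks included.

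For each $i\in\{-1,\dots,n\}$ and each $W_{\bar i}$-orbit $C$ in $X$, choose a base point $x\in C$ and put $H_{i,C}=\Gamma_{\bar i}^{xx}$. For each $y\in C$ choose $\alpha_i^y\in\Gamma_{\bar i}^{xy}$.

The elements of rank $i$ of the *coset geometry* $\mathcal P(X,\xi)$ are the right cosets $H_{i,C}\,g$, each labelled by its pair $(i,C)$. We declare $H_{i,C}\,g<H_{j,D}\,h$ when $i<j$ and

$$\alpha_i^yH_{i,C}\,g\ \cap\ \alpha_j^yH_{j,D}\,h\neq\varnothing\quad\text{for some }y\in C\cap D.\tag{3}$$

The group $\Gamma$ acts by right multiplication. Everything below holds for all choices of base points and of the $\alpha_i^y$.

We consider three conditions on $\xi$, each required for all $x,y\in X$.

- **(C1)** $\Gamma_N^{xx}=\Gamma$.
- **(C2)** $\xi_i(x)\ne1$ whenever $r_ix=x$.
- **(C3)** $\Gamma_{>i}^{xy}\cap\Gamma_{<j}^{xy}=\Gamma_{(i,j)}^{xy}$ for $0\le i<j\le n-1$.

If $\xi$ is trivial on a spanning tree of $X$, as in [HM], then every $\xi_i(y)$ is the voltage of a closed walk at $x$. In that case (C1) just says that the voltages generate $\Gamma$.

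**Theorem.**

**(A)** *Let $\mathcal P$ be a polytope, let $\Gamma$ be any subgroup of $\operatorname{Aut}\mathcal P$, and let $X$ be the symmetry type graph with respect to $\Gamma$. There is a voltage assignment $\xi$ such that $X^\xi$ is isomorphic to the flag graph of $\mathcal P$ and*

$$\mathcal P\cong\mathcal P(X,\xi).$$

*Both isomorphisms are $\Gamma$-equivariant, and $\xi$ can be chosen trivial on any given spanning tree.*

**(B)** *For any premaniplex $X$, group $\Gamma$ and voltage assignment $\xi$, the following are equivalent.*

*(i) $X^\xi$ is isomorphic to the flag graph of a polytope.*

*(ii) (C1) and (C2) hold, and $\Gamma_I^{xy}\cap\Gamma_J^{xy}=\Gamma_{I\cap J}^{xy}$ for all $I,J\subseteq N$ and $x,y\in X$.*

*(iii) (C1), (C2) and (C3) hold.*

*When they hold, $\mathcal P(X,\xi)$ is a polytope with flag graph $X^\xi$, and $\Gamma$ acts faithfully on it with symmetry type graph $X$.*

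Thus the abstract polytopes are exactly the coset geometries $\mathcal P(X,\xi)$ with $\xi$ satisfying (C1)–(C3). A group acts faithfully on a polytope with symmetry type graph $X$ if and only if it admits such a $\xi$.

## 3. Proof

For a $W$-set $\Omega$, define a ranked set $Q(\Omega)$ with a relation $<$ as follows. Its *faces* of rank $i\in\{-1,\dots,n\}$ are the $W_{\bar i}$-orbits in $\Omega$, labelled by $i$. We put $F<F'$ when $F$ has smaller rank than $F'$ and $F\cap F'\ne\varnothing$.

### 3.1. Cosets are orbits

Each $W_{\bar i}$-orbit in $X^\xi$ projects onto a $W_{\bar i}$-orbit $C$ in $X$. It therefore contains a point $(x,g)$ with $x$ the base point of $C$. By (2), it equals

$$W_{\bar i}\,(x,g)=\bigcup_{y\in C}\ \{y\}\times\alpha_i^yH_{i,C}\,g.\tag{4}$$

The part over $x$ is $\{x\}\times H_{i,C}\,g$, so the orbit and the labelled coset determine each other. Condition (3) says precisely that two sets of the form (4) meet. Hence, for every voltage assignment, there is a $\Gamma$-equivariant isomorphism

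$$\mathcal P(X,\xi)\cong Q(X^\xi).\tag{5}$$

### 3.2. Proof of (A)

Let $\Omega$ be the flag graph of $\mathcal P$. Send each face to the set of flags containing it. By (1), this is a bijection from the faces of rank $i$ to the $W_{\bar i}$-orbits in $\Omega$. Two faces are comparable exactly when some flag contains both. So $\mathcal P\cong Q(\Omega)$, equivariantly.

Choose a flag $\Phi^x$ in each orbit $x\in X$. Since $\Gamma$ acts freely on flags, $(x,g)\mapsto\Phi^xg$ is a $\Gamma$-equivariant bijection $X\times\Gamma\to\Omega$. Define $\xi_i(x)$ by $r_i\Phi^x=\Phi^{r_ix}\xi_i(x)$. Then

$$r_i(\Phi^xg)=\Phi^{r_ix}\,\xi_i(x)g,$$

so $\xi$ is a voltage assignment and $X^\xi\cong\Omega$. By (5),

$$\mathcal P\cong Q(\Omega)\cong Q(X^\xi)\cong\mathcal P(X,\xi).$$

To make $\xi$ trivial on a spanning tree, start at a root and choose $\Phi^{r_ix}=r_i\Phi^x$ along the edges of the tree. ∎

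### 3.3. The intersection of a chain

We use the *modular law* in the following form. If $U\le W$, and $A,B$ are subsets of a $W$-set with $B$ invariant under $U$, then

$$UA\cap B=U(A\cap B).$$

This holds because, for $u\in U$, we have $ua\in B$ if and only if $a\in B$.

**Lemma.** *Let $\Omega$ be a $W$-set such that*

$$W_{>i}\,a\cap W_{<j}\,a=W_{(i,j)}\,a\qquad\text{for all }a\in\Omega\text{ and }0\le i<j\le n-1.\tag{6}$$

*Let $F_1,\dots,F_m$ be faces of $Q(\Omega)$ of strictly increasing ranks, each meeting the next, and let $K$ be their set of ranks. Then $F_1\cap\dots\cap F_m$ is non-empty and is a single orbit of $W_{N\setminus K}$.*

*Proof.* Note that (6) also holds, trivially, when $i=-1$ or $j=n$. We use induction on $m$. The case $m=1$ is the definition of a face.

For $m>1$, let $i<j$ be the ranks of $F_{m-1}$ and $F_m$, and put $U=\langle r_k:k<i,\ k\notin K\rangle$. By induction, $S=F_1\cap\dots\cap F_{m-1}$ is an orbit of the group $UW_{>i}$.

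Take $b\in S$. The face $F_m$ meets $F_{m-1}=W_{<i}W_{>i}\,b$ and is invariant under $W_{<i}$. So it meets $W_{>i}\,b\subseteq S$, and we can choose $a\in S\cap F_m$.

Now $S=UW_{>i}\,a$ and $F_m=W_{>j}W_{<j}\,a$. The set $F_m$ is invariant under $U$, and $W_{>i}\,a$ is invariant under $W_{>j}$. Applying the modular law twice, and then (6), gives

$$\begin{aligned}
S\cap F_m&=U\,\bigl(W_{>i}\,a\cap W_{>j}W_{<j}\,a\bigr)\\
&=U\,W_{>j}\,\bigl(W_{>i}\,a\cap W_{<j}\,a\bigr)\\
&=U\,W_{>j}\,W_{(i,j)}\,a .
\end{aligned}$$

The three groups in the last line commute with one another, and their product is $W_{N\setminus K}$. ∎

### 3.4. Proof of (B)

Put $\Omega=X^\xi$. The conditions on $\xi$ have the following meanings.

- (C1) says that $W$ is transitive on $\Omega$, by (2) and transitivity on $X$.
- (C2) says that no $r_i$ fixes a point of $\Omega$.
- By (2), the equalities $\Gamma_I^{xy}\cap\Gamma_J^{xy}=\Gamma_{I\cap J}^{xy}$ for all $x,y$ say that $W_Ia\cap W_Ja=W_{I\cap J}\,a$ for all $a\in\Omega$. In particular, (C3) is (6).

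So (i) implies (ii), by (1) and the fact that adjacent flags are distinct. Clearly (ii) implies (iii).

Assume (iii). We show that $Q(\Omega)$ is a polytope with flag graph $\Omega$.

*Order.* The lemma with $m=3$ shows that $<$ is transitive, so it is a strict partial order. By (C1), the only face of rank $-1$ is $\Omega$ itself, and likewise for rank $n$. These are the least and greatest faces.

*Flags.* The faces containing a point $a\in\Omega$ form a chain $\varphi(a)$ with one face of each rank. By the lemma, every chain lies in some $\varphi(a)$. So the flags are exactly the chains $\varphi(a)$. For $K\subseteq N$, apply the lemma to the faces of $\varphi(a)$ with ranks in $K\cup\{-1\}$. This gives

$$\varphi(b)_k=\varphi(a)_k\ \text{ for all }k\in K\iff b\in W_{N\setminus K}\,a.\tag{7}$$

The case $K=N$ shows that $\varphi$ is a bijection from $\Omega$ onto the set of flags.

*Diamond condition.* By (7) with $K=N\setminus\{i\}$, the flags that agree with $\varphi(a)$ outside rank $i$ are $\varphi(a)$ and $\varphi(r_ia)$. These are distinct by (C2). So $\varphi(r_ia)$ is the unique flag $i$-adjacent to $\varphi(a)$.

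*Strong flag connectivity.* Let $K\subseteq N$ be the set of ranks at which $\varphi(a)$ and $\varphi(b)$ agree. By (7), there is a walk from $a$ to $b$ with no colour in $K$. Its image under $\varphi$ is a sequence of successively adjacent flags, all containing $\varphi(a)\cap\varphi(b)$.

Thus $Q(\Omega)$ is a polytope, and $\varphi$ is an isomorphism from $\Omega$ onto its flag graph. This proves (i).

Finally, $\Gamma$ acts on $Q(\Omega)$ by automorphisms and $\varphi$ is $\Gamma$-equivariant. So $\Gamma$ acts freely on the flags, with quotient $X$. By (5), the same conclusions hold for $\mathcal P(X,\xi)$. ∎

## 4. Remarks

**Comparison with [HM].** Part (A) is their Main Theorem, for the same coset geometry. Part (B) contains their Theorems 4.1, 4.2 and 4.4. They assume in advance that $X^\xi$ is a maniplex. That amounts to our voltage relations, (C1), (C2), and the requirement that parallel darts have distinct voltages. Here the last requirement is a consequence, since flag graphs are simple. As in [HM], the group in (B) may be a proper subgroup of the full automorphism group.

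**Generators.** The subgroups in the theorem have explicit generators. Fix $x$ and $I$, and choose $\beta_y\in\Gamma_I^{xy}$ for each $y\in W_Ix$, with $\beta_x=1$. Then $\Gamma_I^{xx}$ is generated by the elements

$$\beta_{r_ky}^{-1}\,\xi_k(y)\,\beta_y\qquad(k\in I,\ y\in W_Ix).$$

Each of these lies in $\Gamma_I^{xx}$, and their product along a closed walk at $x$ telescopes to the voltage of that walk.

**Two special cases.** When $\Gamma$ is trivial, (B) gives the polytopality theorem [GH, Theorem 5.3], which is therefore reproved here. When $X$ is a single point, put $\rho_i=\xi_i(x)$ and take every $\alpha_i^y=1$. Then (3) is Tits' incidence rule for the cosets of the subgroups $\langle\rho_k:k\ne i\rangle$, and the theorem becomes the correspondence between regular polytopes and string C-groups [MS, §2E].
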